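# Sharp variance asymptotics and vanishing relative error in importance sampling for multiscale diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupuis, Spiliopoulos and Wang proved that their importance sampling scheme is logarithmically optimal for diffusions with noise intensity $\varepsilon$ and oscillations on a scale $\delta\ll\varepsilon$. Their simulations suggested that its relative error is bounded. We find the exact asymptotics of its second moment. Outside an explicit degenerate case, the relative error is bounded if and only if $\delta=O(\varepsilon^{3/2})$. We then give a corrected scheme whose relative error vanishes however slowly $\delta/\varepsilon\to0$. Finally, for every $N$ we construct an unbiased estimator with relative error $O(\varepsilon^N)$, uniformly for small $\delta/\varepsilon$, without assuming that the optimal path is unique or nondegenerate.

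## 1. Setting and known results

Put $\gamma=\delta/\varepsilon$ and consider
$$dX_t=(\gamma^{-1}b+c)(X_t,X_t/\delta)\,dt+\sqrt\varepsilon\,\sigma(X_t,X_t/\delta)\,dW_t,\qquad X_0=x_0 .$$
The coefficients belong to $C_b^\infty(\mathbb R^d\times\mathbb T^d)$, and $a=\sigma\sigma^T$ is uniformly positive definite. Let $L_x=b\cdot\nabla_y+\frac12a:\nabla_y^2$, and let $\langle\cdot\rangle$ denote the average in $y$ under its invariant probability measure. Assume $\langle b\rangle=0$. Define
$$L_x\chi=-b,\quad\langle\chi\rangle=0,\quad K=I+\partial_y\chi,\quad r=\langle Kc\rangle,\quad q=\langle KaK^T\rangle,$$
$$H(x,p)=r\cdot p-\tfrac12p\cdot qp,\qquad S(\phi)=\tfrac12\int_0^T|\dot\phi-r(\phi)|^2_{q^{-1}(\phi)}\,dt .$$
The matrix $q$ is uniformly positive definite.

We want to estimate $\theta=\mathrm E\,e^{-h(X_T)/\varepsilon}$. Let
$$G_0=\min\{S(\phi)+h(\phi(T)):\phi(0)=x_0\},\tag{1}$$
and let $Z$ be the compact set of endpoints of minimizers. **Throughout, $h$ is bounded and continuous, and $C^\infty$ in a neighbourhood of $Z$.**

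For a bounded progressively measurable control $u$, put
$$\frac{d\mathrm P^u}{d\mathrm P}=\exp\Big(\frac1{\sqrt\varepsilon}\int_0^Tu\cdot dW-\frac1{2\varepsilon}\int_0^T|u|^2dt\Big),\qquad \Gamma^u=e^{-h(X_T)/\varepsilon}\frac{d\mathrm P}{d\mathrm P^u}.$$
Under $\mathrm P^u$ the process has the additional drift $\sigma u$, and $\Gamma^u$ is unbiased. Its squared relative error is $\Lambda(u)-1$, where
$$\Lambda(u)=\theta^{-2}\,\mathrm E^u(\Gamma^u)^2 .$$
Feedback controls $u(t,x,y)$ are evaluated at $(t,X_t,X_t/\delta)$. For a vector field $P(t,x)$ we write $u_P=-\sigma^TK^TP$.

A *subsolution* is a smooth function $V$ on $[0,T]\times\mathbb R^d$, with bounded derivatives of all positive orders, such that
$$g:=V_t+H(x,\nabla V)\ge0,\qquad k:=h-V(T,\cdot)\ge0 .$$
It is *optimal* if $V(0,x_0)=G_0$.

**Known results for multiscale diffusions.** Whenever $\varepsilon,\gamma\to0$, the process $X$ satisfies the large deviation principle with rate function $S$ [3]. The main theorem of Dupuis, Spiliopoulos and Wang [4, Theorem 4.1] states that
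$$\liminf-\varepsilon\log \mathrm E^u(\Gamma^u)^2\ge G_0+V(0,x_0)\qquad\text{for }u=u_{\nabla V}.$$
For optimal $V$ this says $\Lambda(u_{\nabla V})=e^{o(1/\varepsilon)}$. They remark in [4, §7.1] that the estimator "seems to be of bounded relative error".

Spiliopoulos extended the logarithmic bound to slow-fast systems and other regimes [12], and to random media [13]; see the survey [15]. The relative error bounds of [8] concern scale separation at fixed noise intensity. To my knowledge, $e^{o(1/\varepsilon)}$ is the best bound known in the present joint limit.

**Known results without oscillations.** Vanden-Eijnden and Weare [16] proved vanishing relative error for starting points in a region of strong regularity. Spiliopoulos [14] expanded the second moment to all orders in such regions. Li, Reimann, Schorlepp and Stadler [10] recently obtained sharp results for rare sets of finite-dimensional Gaussian vectors. These results concern a unique, nondegenerate minimizer.

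## 2. New results

"For small $\varepsilon,\gamma$" means for all $\varepsilon,\gamma\in(0,\eta]$, for some $\eta>0$. No relation between the two parameters is imposed. The positive constants $C,\kappa$, and those in $O(\cdot)$, depend on neither.

Call $x_0$ *regular* if (1) has a unique minimizer $\varphi$ and the second variation at $\varphi$ is positive on nonzero variations. Lemma 1 below shows that an optimal subsolution exists exactly when $x_0$ is regular. It can then be chosen *exact*, meaning that $g=0$ near the graph of $\varphi$ and $k=0$ near $\varphi(T)$.

Let $V$ be optimal. Put
$$v=r-q\nabla V,\qquad \bar p(t)=\nabla V(t,\varphi(t)),\qquad B(t)=\partial_xv(t,\varphi(t)).$$
We will see that $\dot\varphi=r-q\bar p$, so $\bar p$ does not depend on $V$. For $m=1,2$, let $Y_m$ solve the following equation, with coefficients evaluated along $\varphi$:
$$\dot Y_m+B^TY_m+Y_mB-Y_mqY_m+m\nabla^2g=0,\qquad Y_m(T)=m\nabla^2k.\tag{2}$$
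Set
$$R=\exp\Big(\frac12\int_0^Tq:(2Y_1-Y_2)\,dt\Big).$$
If $V$ is exact, then $Y_m=0$ and $R=1$.

We also use the nonlinear cell problem for $w(x,y,p,\gamma)$ and $H_\gamma(x,p)$:
$$L_xw+b\cdot p+\gamma\big(c\cdot\Xi-\tfrac12\Xi\cdot a\Xi\big)=\gamma H_\gamma,\qquad\Xi=p+\nabla_yw,\quad\langle w\rangle=0.\tag{3}$$
By Lemma 2, $H_0=H$ and $w=\chi\cdot p+\gamma w_1+O(\gamma^2)$, where
$$L_xw_1=H-c\cdot K^Tp+\tfrac12|\sigma^TK^Tp|^2.\tag{4}$$

**Theorem 1 (exact asymptotics for the scheme of [4]).** *Let $V$ be an optimal subsolution. There is a smooth function $D(\gamma)=\Sigma\gamma^2+O(\gamma^3)$ such that, for small $\varepsilon,\gamma$,*
$$\Lambda(u_{\nabla V})=\big(R+O(\varepsilon+\gamma)\big)\,e^{D(\gamma)/\varepsilon}.$$
*With the integrand evaluated at $(x,p)=(\varphi(t),\bar p(t))$,*
$$\Sigma\ge\Sigma_*:=\int_0^T\min_{\xi\in\mathbb R^d}\big\langle|\sigma^T(\nabla_yw_1+K^T\xi)|^2\big\rangle\,dt .$$
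*The constant $\Sigma_*$ does not depend on $V$. It is positive if and only if*
$$y\mapsto\big(c\cdot K^T\bar p(t)-\tfrac12|\sigma^TK^T\bar p(t)|^2\big)(\varphi(t),y)\quad\text{is nonconstant for some }t.\tag{5}$$
*If $c$ and $\sigma$ do not depend on $y$, then (5) holds whenever $b(\varphi(t),y)\cdot\bar p(t)\neq0$ for some $(t,y)$.*

Since $\gamma^2/\varepsilon=\delta^2/\varepsilon^3$, the theorem has three consequences as $\varepsilon,\gamma\to0$.

- If $\delta^2/\varepsilon^3\to\lambda<\infty$, then $\Lambda\to Re^{\Sigma\lambda}$.
- If (5) holds and $\delta^2/\varepsilon^3\to\infty$, then $\log\Lambda\sim\Sigma\,\delta^2/\varepsilon^3$.
- Under (5), for every optimal subsolution, **the relative error is bounded if and only if $\delta=O(\varepsilon^{3/2})$.**

The last assertion of the theorem applies to Langevin dynamics in rough potentials. For example, (5) holds at every regular $x_0$ when $d=1$, $b=\sin y$, $c=0$, $\sigma=\sqrt2$ and $h=\tanh$.

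All runs in [4, Table 1] have $0.5\le\delta^2/\varepsilon^3\le1.7$, so they use the critical scaling. That example has an unbounded drift and a nonsmooth subsolution, so our hypotheses do not literally cover it.

The divergence can be removed. Let $(\varphi^\gamma,p^\gamma)$ be the solution near $(\varphi,\bar p)$ of
$$\dot x=\partial_pH_\gamma,\quad\dot p=-\partial_xH_\gamma,\qquad x(0)=x_0,\quad p(T)=\nabla h(x(T)).$$
It exists and is smooth in $\gamma$ by §4.1. Define
$$P^\gamma(t,x)=\nabla V(t,x)+p^\gamma(t)-\nabla V(t,\varphi^\gamma(t)),\qquad u^\gamma=-\sigma^T\big(P^\gamma+\nabla_yw(x,y,P^\gamma,\gamma)\big).$$

**Theorem 2 (a corrected scheme).** *For every optimal subsolution $V$ and small $\varepsilon,\gamma$,*
$$\Lambda(u^\gamma)=R+O(\varepsilon+\gamma).$$
*Thus the relative error is bounded throughout the regime $\delta/\varepsilon\to0$, and it tends to zero if $V$ is exact.*

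**Theorem 3 (every order, every starting point).** *Let $x_0$ be arbitrary and $N\ge1$. The estimator $\widehat\Gamma_N$ constructed in §6 is nonnegative and unbiased. For small $\varepsilon,\gamma$,*
$$\operatorname{Var}\widehat\Gamma_N\le C_N\,\varepsilon^{2N}\theta^2 .$$
*One sample uses one draw from a density on $\mathbb R^d$ and two trajectories with bounded feedback controls. If $x_0$ is regular, a single trajectory with a bounded feedback control suffices.*

The controls and the density are explicit expressions in finitely many smooth profiles that do not depend on $\varepsilon$. The profiles come from subsolutions of the homogenized equation, cell problems on $\mathbb T^d$, and ordinary differential equations. No equation is solved on the scale $\delta$.

Theorem 3 allows conjugate points and continua of minimizers. It therefore goes beyond the vanishing error results of [14, 16] even without oscillations.

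Compared with [4], we assume more smoothness of the coefficients, of $V$, and of $h$ near $Z$. We do not treat indicator functionals, random media, or numerical discretization.

**Credit for methods.** WKB expansions along regular characteristics follow Fleming and James [6]. Two-scale expansions are classical [1]; see [9] for higher-order correctors and initial layers. Nonlinear cell problems were used for importance sampling in [12] when $\delta/\varepsilon$ has a positive limit. Mixtures of changes of measure go back to [11]. The main additional ingredients here are an expansion uniform in $\gamma$ (§4), an exact formula for $D$ (§5), and a terminal penalty that removes degeneracy (§6).

## 3. Preliminaries

We use the following classical facts [2, Chapter 6], [5], [7, Chapter I]. Suppose $h\in C_b^\infty$, and let $G(t,x)$ be the value of (1) for paths starting at $(t,x)$.

- $G$ is bounded and Lipschitz on $[-1,T]\times\mathbb R^d$, and $G_t+H(x,\nabla G)=0$ almost everywhere.
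- Minimizers solve Hamilton's equations with $p(T)=\nabla h(x(T))$. Null directions of the second variation are position components of solutions of the linearized system, with the linearized boundary conditions.
- If $x_0$ is regular, then $G$ is smooth near the graph of $\varphi$. Almost every $x_0$ is regular.

**Lemma 1.**

(a) *There are $h_\pm\in C_b^\infty$ with $h_-\le h\le h_+$ that equal $h$ near $Z$ and give the same value and the same minimizers in (1).*

(b) *There are subsolutions with $V(0,x_0)$ arbitrarily close to $G_0$.*

(c) *If $V$ is an optimal subsolution, then $x_0$ is regular, $\dot\varphi=v(t,\varphi)$, and $g(t,\varphi(t))=k(\varphi(T))=0$.*

(d) *If $x_0$ is regular, there is an exact optimal subsolution.*

*Proof.* (a) Take a cutoff $\zeta$, compactly supported where $h$ is smooth and equal to $1$ on an open set $O\supset Z$. Put $h_+=\zeta h+(1-\zeta)\sup h$.

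Paths ending outside $O$ cost at least $G_0+2\alpha$, for some $\alpha>0$. Choose a ball so large that paths ending outside it have $S>G_0-\inf h+\alpha$. Choose $h'\in C_b^\infty$ with $\inf h-\alpha\le h'\le h$ everywhere and $h'\ge h-\alpha$ on that ball. Then $h_-=\zeta h+(1-\zeta)h'$ has the required properties.

A subsolution for $h_-$ is also one for $h$. In (b) and (d) we may therefore assume $h\in C_b^\infty$.

(b) Mollify $G$ at scale $1/n$, averaging over earlier times only, to obtain $G_n\in C_b^\infty$. Since $H$ is concave in $p$, Jensen's inequality gives $\partial_tG_n+H(x,\nabla G_n)\ge-C/n$. Also $|G_n-G|\le C/n$. Take $V=G_n-C(1+T-t)/n$.

(c) Completing the square gives, for every path from $x_0$,
$$S(\phi)+h(\phi(T))=V(0,x_0)+\int_0^T\Big(\tfrac12|\dot\phi-v(t,\phi)|^2_{q^{-1}}+g(t,\phi)\Big)dt+k(\phi(T)).$$
For a minimizer, all three nonnegative terms vanish. In particular it solves $\dot\phi=v(t,\phi)$ and is unique. The second variation in a direction $\xi$ with $\xi(0)=0$ is at least $\int|\dot\xi-B\xi|^2_{q^{-1}}dt$. This is positive unless $\xi=0$.

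(d) Let $\mathcal U$ be a neighbourhood of the graph on which $G$ is smooth. Take a smooth function with values in $[0,1]$ that vanishes near $\varphi(T)$ and equals $1$ outside a small ball. Transport it backward along the flow of $r-q\nabla G$ and extend it by $1$. This gives a smooth $\beta(t,x)$ such that the closure of $\{\beta\ne1\}$ is compact in $\mathcal U$.

Let $\zeta$ be a cutoff, compactly supported in $\mathcal U$ and equal to $1$ near that closure. Set
$$V=\zeta G+(1-\zeta)G_n-\alpha(1+T-t)\beta^2 .$$
In the interior of $\{\zeta=1\}$,
$$g=\alpha\beta^2-\tfrac12\alpha^2(1+T-t)^2|\nabla(\beta^2)|_q^2\ge(\alpha-C\alpha^2)\beta^2 ,$$
and $k=\alpha\beta^2$ at time $T$. Fix $\alpha>0$ so small that $\alpha\ge C\alpha^2$.

Everywhere else, $\beta=1$ locally. Since $G_n\to G$ in $C^1$ on the support of $\zeta$, the estimates in (b) give $g,k\ge\alpha-o(1)$ there, uniformly as $n\to\infty$. So $V$ is a subsolution for large $n$, and it equals $G$ near the graph. ∎

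**Lemma 2.** *Let $\hat c$ and $f$ be $C_b^\infty$ functions of $(t,x,y,\gamma)$. For $p$ in a bounded set and small $|\gamma|$, the problem*
$$L_xw+b\cdot p+\gamma F(w)=\gamma\hat H,\qquad F(w)=\hat c\cdot\Xi-\tfrac12\Xi\cdot a\Xi+f,\qquad\Xi=p+\nabla_yw,\tag{6}$$
*with $\langle w\rangle=0$ and $\hat H=\langle F(w)\rangle$, has a unique solution satisfying $\|w-\chi\cdot p\|_{C^{2,1/2}(\mathbb T^d)}\le1$. The solution is $C_b^\infty$ in all variables. At $\gamma=0$,*
$$w=\chi\cdot p,\qquad\hat H=\langle K\hat c\rangle\cdot p-\tfrac12p\cdot qp+\langle f\rangle .$$

*Proof.* The problem is the fixed point equation
$$w=\chi\cdot p-\gamma L_x^{-1}\big(F(w)-\langle F(w)\rangle\big).$$
By Schauder theory, $L_x^{-1}$ maps centred $C^{n,1/2}$ functions to $C^{n+2,1/2}$ functions, with bounds uniform in $x$. For small $|\gamma|$ the map is therefore a uniform contraction on the stated ball. The implicit function theorem and elliptic regularity give smoothness and bounds on all derivatives. ∎

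Let $\mathcal G$ be the generator of $X$. On functions $F(x,x/\delta)$ it acts as
$$\frac1{\gamma\delta}L_x+\frac1\delta c\cdot\nabla_y+\frac1\gamma\big(b\cdot\nabla_x+a:\nabla_x\nabla_y\big)+c\cdot\nabla_x+\frac\varepsilon2a:\nabla_x^2.\tag{7}$$

**Lemma 3.** *For each subsolution $V$ there is a feedback control $\tilde u=u_{\nabla V}+O(\gamma)$ such that, almost surely for small $\varepsilon,\gamma$,*
$$\Gamma^{\tilde u}\le\exp\big(-[V(0,x_0)-C(\varepsilon+\gamma)]/\varepsilon\big).$$

*Proof.* With $w$ from (3), let $\tilde V=V+\delta w(x,x/\delta,\nabla V,\gamma)$ and $\tilde u=-\sigma^T\nabla\tilde V$. By (7) and (3),
$$\tilde g:=(\partial_t+\mathcal G)\tilde V-\tfrac12|\tilde u|^2=V_t+H_\gamma(x,\nabla V)+O(\varepsilon)\ge-C(\varepsilon+\gamma).$$
Itô's formula gives
$$\varepsilon\log\Gamma^{\tilde u}=\tilde V(T,X_T)-h(X_T)-\tilde V(0,x_0)-\int_0^T\tilde g\,dt .$$
The claim follows because $\tilde V=V+O(\delta)$ and $V(T,\cdot)\le h$. ∎

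**Lemma 4.** *Let $P\in C_b^\infty$, and let $\varphi$ solve $\dot\varphi=(r-qP)(t,\varphi)$ with $\varphi(0)=x_0$. Fix $\rho>0$ and let $\tau=\inf\{t\le T:|X_t-\varphi(t)|\ge\rho\}$, with $\inf\emptyset=\infty$. There are $\kappa,\eta>0$ such that the following hold for $\varepsilon,\gamma\le\eta$.*

(a) *If $\int_0^{\tau\wedge T}|u-u_P|^2dt\le\eta^2$ almost surely, then $\mathrm P^u(\tau\le T)\le Ce^{-\kappa/\varepsilon}$.*

(b) *Suppose $P=\nabla V$ with $V$ optimal, and $\int_0^T|u-u_P|^2dt\le\eta^2$ almost surely. Then*
$$\mathrm E^u[(\Gamma^u)^m;\tau\le T]\le Ce^{-(mG_0+\kappa)/\varepsilon},\qquad m=1,2.$$
*This remains true if $\Gamma^u$ is formed with any terminal cost $h'\ge h-\eta$.*

*Proof.* (a) Since $\langle K(c+\sigma u_P)\rangle=r-qP$, we can solve
$$L_x\chi_2=r-qP-K(c+\sigma u_P).$$
By (7), under $\mathrm P^u$ the process $X+\delta\chi+\delta\gamma\chi_2$ has drift
$$(r-qP)(t,X_t)+O(\varepsilon+\gamma+|u-u_P|).$$
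Its martingale part $\mathcal M$ has quadratic variation at most $C\varepsilon$. Gronwall's inequality gives
$$\sup_{t\le\tau\wedge T}|X_t-\varphi(t)|\le C\big(\eta+\sup_{t\le T}|\mathcal M_t|\big).$$
Take $C\eta\le\rho/2$ and apply the exponential martingale inequality. The resulting $\kappa$ does not change when $\eta$ is decreased.

(b) The estimator formed with $h'$ is at most $e^{\eta/\varepsilon}\,\Gamma^{\tilde u}\,d\mathrm P^{\tilde u}/d\mathrm P^u$. Since $\int_0^T|u-\tilde u|^2dt\le C\eta^2$, we have
$$\mathrm E^u(d\mathrm P^{\tilde u}/d\mathrm P^u)^{2m}\le e^{C\eta^2/\varepsilon}.$$
Lemma 3, the Cauchy–Schwarz inequality and (a) bound the expectation by $Ce^{-(mG_0+\kappa/2-C\eta)/\varepsilon}$. Decrease $\eta$ and rename $\kappa$. ∎

## 4. An expansion that is uniform in $\gamma$

Fix an optimal subsolution $V$ and $m\in\{1,2\}$. Call a family $u(t,x,y,\gamma)$ *admissible* if it is $C_b^\infty$ for $\gamma$ near $0$ and equals $u_{\nabla V}$ at $\gamma=0$. For such a family put
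$$\hat c=c-(m-1)\sigma u,\qquad f=-(m-1)|u|^2 .$$
Because $d\mathrm P/d\mathrm P^u=(d\mathrm P^{-u}/d\mathrm P)\exp(\varepsilon^{-1}\int_0^T|u|^2dt)$, every event $\mathcal E$ satisfies
$$\mathrm E^u[(\Gamma^u)^m;\mathcal E]=\mathrm E^{-(m-1)u}\Big[e^{-(mh(X_T)+\int_0^Tf\,dt)/\varepsilon};\mathcal E\Big].\tag{8}$$
For $m=2$ this is the representation used in [4]. The associated operator is
$$\mathcal A=\partial_t+(\gamma^{-1}b+\hat c)\cdot\nabla+\tfrac\varepsilon2a:\nabla^2-f/\varepsilon .$$

For use in §6, we let the terminal cost depend on a parameter $z$. We assume that $h_{z_*}=h$ and that $h_z(x)$ is jointly smooth near $(x,z)=(\varphi(T),z_*)$. Write $\omega=(\gamma,z-z_*)$.

### 4.1 The phase

With $\hat H$ from (6), we solve near the graph of $\varphi$
$$U_t+\hat H(t,x,\nabla U,\gamma)=0,\qquad U(T,\cdot)=mh_z.\tag{9}$$
By Lemma 2,
$$\hat H(t,x,m\nabla V+\xi,0)=mH(x,\nabla V)+v\cdot\xi-\tfrac12\xi\cdot q\xi .$$
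At $\omega=0$, the equation for $J=U-mV$ is therefore
$$J_t+v\cdot\nabla J-\tfrac12\nabla J\cdot q\nabla J+mg=0,\qquad J(T,\cdot)=mk .$$

The functions $g$ and $k$ attain their minimum value $0$ along $\varphi$. Hence $(\varphi,0)$ is a characteristic, and $\nabla^2g,\nabla^2k\ge0$ there. So (2) is the Riccati equation of a linear-quadratic control problem with nonnegative costs, and $Y_m$ exists on $[0,T]$.

The derivative of a characteristic with respect to its endpoint solves $\dot\xi=(B-qY_m)\xi$ with $\xi(T)=I$. It is thus invertible at every time. For small $|\omega|$, the method of characteristics gives a solution $U$ of (9), smooth in $(t,x,\omega)$, on the union of the characteristics ending in a small ball about $\varphi(T)$. This union contains a fixed tube
$$\mathcal N=\{(t,x):|x-\varphi(t)|\le2\rho\}.$$

Let $U^0$ be the solution at $\omega=0$. Along $\varphi$,
$$U^0=mV,\qquad\nabla U^0=m\bar p,\qquad\nabla^2U^0=m\nabla^2V+Y_m.\tag{10}$$
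If $V$ is exact, we take $\rho$ so small that $U^0=mV$ on $\mathcal N$. For $m=1$ and $z=z_*$, the characteristic through $(0,x_0)$ is $(\varphi^\gamma,p^\gamma)$.

### 4.2 The amplitude

Define the vector field $r_1$ by $(r_1)_j=\langle b\cdot\nabla_x\chi_j+a:\nabla_x\nabla_y\chi_j\rangle$, and put
$$A^{(m)}=\exp\Big(-\int_0^T\big(\tfrac12q:\nabla^2U^0+r_1\cdot\nabla U^0\big)(t,\varphi(t))\,dt\Big).$$
By (10), $A^{(2)}/(A^{(1)})^2=R$.

**Proposition 5.** *Fix $N\ge1$. For small $\varepsilon$, $\gamma$ and $|z-z_*|$, there is a smooth function $\Theta>0$ on $\mathcal N$ with the following properties.*

(i) $\Theta(T,\cdot)=e^{-mh_z/\varepsilon}$ *and* $|\mathcal A\Theta|\le C\varepsilon^N\Theta$.

(ii) $\Theta(0,x_0)=e^{-U(0,x_0)/\varepsilon}\big(A^{(m)}+O(\varepsilon+|\omega|)\big)$.

(iii) *The function $\hat u=\varepsilon\sigma^T\nabla\log\Theta$ satisfies*
$$|\hat u-u_{\nabla U^0}|\le C\big(\varepsilon+|\omega|+e^{-\kappa(T-t)/(\varepsilon\gamma^2)}\big).$$

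*Proof.* **Step 1: conjugation.** Evaluate the solution $w,\Xi$ of (6) at $p=\nabla U(t,x)$, and put $\psi=e^{-\gamma w}$. Derivatives in $t$ and $x$ will include the dependence through $p$. We seek
$$\Theta=e^{-U/\varepsilon}\,\psi\,\Psi(t,x,s,y),\qquad y=\frac x\delta,\quad s=\frac{T-t}{\varepsilon\gamma^2}.$$
After the factor $e^{-U/\varepsilon}$ is removed, $\nabla$ acts as $\delta^{-1}(\mathcal D+\delta\nabla_x)$, where $\mathcal D=\nabla_y-\gamma\nabla U$. Equations (6) and (9) say that
$$\big[\tfrac12a:\mathcal D\mathcal D+(b+\gamma\hat c)\cdot\mathcal D-\gamma^2f-\gamma^2U_t\big]\psi=0 .$$
Expanding $\mathcal A\Theta$ and using $\delta=\varepsilon\gamma$, we obtain
$$\mathcal A\Theta=\frac{e^{-U/\varepsilon}\psi}{\varepsilon\gamma^2}\Big[(M-\partial_s)+\varepsilon\gamma\,\mathcal B+\varepsilon^2\gamma^2\,\mathcal C\Big]\Psi,\tag{11}$$
where
$$M=L_x+\gamma(\hat c-a\Xi)\cdot\nabla_y,\qquad\mathcal C\Psi=\tfrac12\psi^{-1}a:\nabla_x^2(\psi\Psi),$$
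$$\mathcal B\Psi=\psi^{-1}\big[\gamma\partial_t+(b+\gamma\hat c)\cdot\nabla_x+a:\mathcal D\nabla_x-\tfrac\gamma2a:\nabla^2U\big](\psi\Psi).$$
The coefficients of these operators do not depend on $\varepsilon$ or $s$. They are smooth in $(t,x,y,\omega)$, including at $\gamma=0$.

**Step 2: the transport operator.** Let $\pi$ denote the average under the invariant probability measure of $M$. For a function $A(t,x)$,
$$\mathcal BA=\gamma A_t+\big(b+\gamma(\hat c-a\Xi)\big)\cdot\nabla A+(\mathcal B1)A .$$
Differentiating (6) in $p$ gives
$$M\partial_pw+b+\gamma(\hat c-a\Xi)=\gamma\,\partial_p\hat H .$$
Also,
$$\mathcal B1=-\gamma\big[(b\cdot\nabla_x+a:\nabla_y\nabla_x)(\chi\cdot\nabla U)+\tfrac12a:\nabla^2U\big]+O(\gamma^2).$$
Consequently
$$\pi\mathcal BA=\gamma\,\mathcal TA,\qquad\mathcal T=\partial_t+\partial_p\hat H\cdot\nabla+\nu,\tag{12}$$
where $\nu=\gamma^{-1}\pi\mathcal B1$ is smooth. The factor $\gamma$ in (12) is what makes the expansion uniform.

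The identity $\langle L_x[(\chi\cdot p)^2]\rangle=0$ gives $\langle(b\cdot p)(\chi\cdot p)\rangle=\frac12\langle|\sigma^T\nabla_y(\chi\cdot p)|^2\rangle$. Using it to collect the coefficients of $\nabla^2U$, we find
$$\nu|_{\gamma=0}=-\tfrac12q:\nabla^2U-r_1\cdot\nabla U.\tag{13}$$

**Step 3: terminal layers.** Let $\mathcal S$ be the class of smooth functions $F(t,x,s,y,\omega)$, $s\ge0$, with the following property. There is a smooth $F^\infty$, independent of $s$, such that every derivative of $F-F^\infty$ decays exponentially in $s$, locally uniformly in the other variables. The operators $\mathcal B$ and $\mathcal C$ preserve $\mathcal S$.

*Claim.* If $F\in\mathcal S$ and $\pi F^\infty=0$, then the solution of $\partial_s\Phi=M\Phi+F$ with smooth initial data belongs to $\mathcal S$. If $F=0$, then $\Phi^\infty$ is independent of $y$.

The operator $M$ generates a nondegenerate diffusion on the torus. So $e^{sM}$ decays exponentially on $\pi$-centred functions in every Sobolev norm. Moreover $\pi$, and $M^{-1}$ on centred functions, depend smoothly on $(t,x,\omega)$.

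Subtracting the stationary solution $-M^{-1}F^\infty$ reduces the claim to the case $F^\infty=0$. Then $\partial_s\pi\Phi=\pi F$, so $\pi\Phi\in\mathcal S$. Subtracting this function reduces to $\pi\Phi=\pi F=0$. Duhamel's formula now shows that $\Phi$ decays exponentially in every Sobolev norm.

Let $\Phi'$ be a derivative of $\Phi$ in $(t,x,\omega)$. Differentiate the equation and the identity $\pi\Phi=0$. By induction on the order of the derivative, both $(\partial_s-M)\Phi'$ and $\pi\Phi'$ decay exponentially. Duhamel's formula gives the same for $\Phi'$. Derivatives in $s$ are controlled by the equation. This proves the claim.

**Step 4: the recursion.** We construct $\Psi_j=A_j(t,x)+\gamma\Phi_j$ with $\Phi_j\in\mathcal S$, setting $\Psi_{-1}=\Psi_{-2}=0$. In the order $\Phi_0,A_0,\Phi_1,\dots,A_{N-1},\Phi_N$, solve
$$\partial_s\Phi_j=M\Phi_j+\mathcal B\Psi_{j-1}+\gamma\,\mathcal C\Psi_{j-2},\qquad\mathcal TA_j=-\pi\big(\mathcal B\Phi_j+\mathcal C\Psi_{j-1}\big)^\infty .$$
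The data for $j=0$ are $\Phi_0|_{s=0}=(e^{\gamma w}-1)/\gamma$ and $A_0(T,\cdot)=1$. The data for $j\ge1$ are zero.

The equation for $A_j$ is a linear ordinary differential equation along the characteristics of §4.1. By (12), it implies
$$\pi(\mathcal B\Psi_j+\gamma\,\mathcal C\Psi_{j-1})^\infty=0 .$$
Step 3 therefore gives $\Phi_{j+1}\in\mathcal S$. Finally, put $A_N=0$ and $\Psi=\sum_{j=0}^N\varepsilon^j\Psi_j$.

**Step 5: verification.** All profiles and their derivatives are bounded on $\mathcal N$, uniformly in $s$, $y$ and small $\omega$. Since $A_0>0$, the function $\Psi=A_0+O(\varepsilon+\gamma)$ is bounded below by a positive constant. At $t=T$ we have $s=0$ and $\Psi=1/\psi$, which gives the terminal condition.

In the bracket in (11), the terms of orders $\varepsilon^0,\dots,\varepsilon^N$ cancel. Since $\Psi_N=\gamma\Phi_N$, every remaining term contains $\gamma^2$, and
$$\frac{\mathcal A\Theta}\Theta=\frac{\varepsilon^N}\Psi\big(\mathcal B\Phi_N+\mathcal C\Psi_{N-1}+\varepsilon\gamma\,\mathcal C\Phi_N\big).$$
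This proves (i).

By (13), at $\omega=0$ the solution of $\mathcal TA=0$, $A(T,\cdot)=1$, has the value $A^{(m)}$ at $(0,x_0)$. This solution is $A_0$. Indeed, $\Phi_0^\infty$ is independent of $y$, so by (12) the source term for $A_0$ equals $-\gamma\mathcal T\Phi_0^\infty$, which vanishes at $\gamma=0$. Smoothness in $\omega$ gives (ii).

Lastly,
$$\hat u=\sigma^T\Big(-\Xi+\Psi^{-1}\sum_{j=0}^N\varepsilon^j\nabla_y\Phi_j+\varepsilon\nabla_x\log(\psi\Psi)\Big).$$
Here $\Xi=K^T\nabla U^0+O(|\omega|)$, and $\nabla_y\Phi_0$ decays exponentially in $s$. This gives (iii). ∎

### 4.3 Moments

**Proposition 6.** *Let $u$ be admissible. Let $U^{(m)}$ be the solution of (9) with $z=z_*$, and put*
$$D(\gamma)=2U^{(1)}(0,x_0)-U^{(2)}(0,x_0).$$
*Then $\Lambda(u)=(R+O(\varepsilon+\gamma))\,e^{D(\gamma)/\varepsilon}$ for small $\varepsilon,\gamma$.*

*Proof.* Take $N=1$, and let $\tau$ be the exit time of Lemma 4, with the $\rho$ of §4.1. Put $u'=-(m-1)u+\hat u\,1_{\{t\le\tau\}}$. Itô's formula for $\log\Theta(t,X_t)$ shows that, on $\{\tau>T\}$,
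$$e^{-(mh(X_T)+\int_0^Tf\,dt)/\varepsilon}=\Theta(0,x_0)\exp\Big(\int_0^T\frac{\mathcal A\Theta}\Theta\,dt\Big)\frac{d\mathrm P^{u'}}{d\mathrm P^{-(m-1)u}}.\tag{14}$$
By (8) and Proposition 5(i),
$$\mathrm E^u[(\Gamma^u)^m;\tau>T]=\Theta(0,x_0)\,(1+O(\varepsilon))\,\mathrm P^{u'}(\tau>T).$$

Choose $P\in C_b^\infty$ equal to $\nabla U^0-(m-1)\nabla V$ on the tube of radius $\rho$. By (10), $P(t,\varphi(t))=\bar p(t)$. By Proposition 5(iii),
$$\int_0^{\tau\wedge T}|u'-u_P|^2dt\le C(\varepsilon+\gamma)^2 .$$
Lemma 4(a) gives $\mathrm P^{u'}(\tau\le T)\le Ce^{-\kappa/\varepsilon}$.

By Lemma 4(b), the event $\{\tau\le T\}$ contributes at most $Ce^{-(mG_0+\kappa)/\varepsilon}$ to $\mathrm E^u(\Gamma^u)^m$. This is exponentially smaller than $\Theta(0,x_0)$, because $U^{(m)}(0,x_0)=mG_0+O(\gamma)$. Therefore
$$\mathrm E^u(\Gamma^u)^m=e^{-U^{(m)}(0,x_0)/\varepsilon}\big(A^{(m)}+O(\varepsilon+\gamma)\big).$$
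Divide the case $m=2$ by the square of the case $m=1$. ∎

## 5. Proofs of Theorems 1 and 2

We first derive an exact formula for $D$, for any admissible $u$. In this section $w,\Xi,H_\gamma$ refer to (3).

Write the solution of (6) for $m=2$, at momentum $2p$, as $(2\tilde w,2\tilde H)$. Put
$$\tilde\Xi=p+\nabla_y\tilde w,\qquad \mathfrak e=u+\sigma^T\tilde\Xi .$$
Then (6) becomes
$$L_x\tilde w+b\cdot p+\gamma\big(c\cdot\tilde\Xi-\tfrac12\tilde\Xi\cdot a\tilde\Xi-\tfrac12|\mathfrak e|^2\big)=\gamma\tilde H.\tag{15}$$
Subtracting (3) gives
$$\Big[L_x+\gamma\big(c-\tfrac12a(\Xi+\tilde\Xi)\big)\cdot\nabla_y\Big](\tilde w-w)=\gamma\big(\tilde H-H_\gamma+\tfrac12|\mathfrak e|^2\big).$$
Let $\tilde\pi$ be the invariant average for the operator in brackets. It is smooth in the parameters and equals $\langle\cdot\rangle$ at $\gamma=0$. Averaging, and using continuity at $\gamma=0$, yields
$$H_\gamma-\tilde H=\tfrac12\tilde\pi|\mathfrak e|^2\ge0.\tag{16}$$

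Let $U=U^{(1)}$ and $\tilde U=U^{(2)}/2$. They solve the Hamilton–Jacobi equations for $H_\gamma$ and $\tilde H$, both with terminal value $h$. Hence $\Delta=U-\tilde U$ satisfies
$$\Delta_t+\bar v\cdot\nabla\Delta=-\tfrac12\tilde\pi|\mathfrak e|^2\big|_{p=\nabla\tilde U},\qquad\Delta(T,\cdot)=0,$$
where $\bar v=\int_0^1\partial_pH_\gamma(x,\nabla\tilde U+\lambda\nabla\Delta)\,d\lambda$.

Let $x^\gamma$ be the integral curve of $\bar v$ from $x_0$. By (10), $x^0=\varphi$. So for small $|\gamma|$ the curve $x^\gamma$ stays in the tube and is smooth in $\gamma$. Integrating along it gives
$$D(\gamma)=2\Delta(0,x_0)=\int_0^T\tilde\pi|\mathfrak e|^2\,\Big|_{x=x^\gamma(t),\;p=\nabla\tilde U(t,x^\gamma(t))}\,dt.\tag{17}$$

**Proof of Theorem 1.** The control $u=u_{\nabla V}$ is admissible, so Proposition 6 applies. In (17),
$$\mathfrak e=\sigma^T\big[K^T(\nabla\tilde U-\nabla V)+\nabla_y(\tilde w-\chi\cdot p)\big].$$
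By (10) and smoothness, there is a smooth function $\xi(t)$ such that
$$(\nabla\tilde U-\nabla V)(t,x^\gamma(t))=\gamma\,\xi(t)+O(\gamma^2).$$
At $(x,p,\gamma)=(\varphi(t),\bar p(t),0)$ we have $\mathfrak e=0$ and $\tilde H=H$. Differentiating (15) in $\gamma$ there shows that $\partial_\gamma\tilde w$ solves (4). Thus
$$\mathfrak e=\gamma\,\sigma^T\big(\nabla_yw_1+K^T\xi(t)\big)+O(\gamma^2).$$
Formula (17) now gives $D=\Sigma\gamma^2+O(\gamma^3)$, with
$$\Sigma=\int_0^T\big\langle|\sigma^T(\nabla_yw_1+K^T\xi(t))|^2\big\rangle\,dt\ge\Sigma_* .$$

Since $q>0$, the minimum in the definition of $\Sigma_*$ is attained and is continuous in $t$. It vanishes exactly when
$$\nabla_yw_1+\xi+\nabla_y(\chi\cdot\xi)=0$$
for some $\xi$. Integrating this equation over the torus forces $\xi=0$. So the minimum vanishes exactly when $w_1$ is constant in $y$. By (4), this happens exactly when the function in (5) is constant.

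Finally, suppose $c$ and $\sigma$ do not depend on $y$, and that the function in (5) is constant at time $t$. Put $p'=\bar p-a^{-1}c$. Completing the square shows that $|p'+\nabla_y(\chi\cdot\bar p)|_a^2$ is constant in $y$. At a maximum of $\chi\cdot\bar p$ it equals $|p'|_a^2$. Integrating over the torus gives $\int|\nabla_y(\chi\cdot\bar p)|_a^2\,dy=0$. Hence $b\cdot\bar p=-L_x(\chi\cdot\bar p)=0$ for all $y$. ∎

**Proof of Theorem 2.** By Lemma 2 and §4.1, $u^\gamma$ is admissible. By Proposition 6, it suffices to show that $D\equiv0$.

At $p=P^\gamma(t,x)$ we have $u^\gamma+\sigma^T\Xi=0$, so $(w,H_\gamma)$ solves (15). Uniqueness in Lemma 2 gives $\tilde H=H_\gamma$ at such points. These include the points $(t,\varphi^\gamma(t),p^\gamma(t))$.

By (16), these points minimize $H_\gamma-\tilde H$. The first derivatives of the two Hamiltonians in $(x,p)$ therefore agree there too. So $(\varphi^\gamma,p^\gamma)$ is a characteristic for both $U$ and $\tilde U$, and
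$$U(0,x_0)=h(\varphi^\gamma(T))+\int_0^T\big(H_\gamma(\varphi^\gamma,p^\gamma)-p^\gamma\cdot\dot\varphi^\gamma\big)dt=\tilde U(0,x_0).$$
Thus $D(\gamma)=0$. ∎

## 6. Proof of Theorem 3

**Step 1: a terminal penalty removes degeneracy.** Fix a radial function $\ell\in C_b^\infty(\mathbb R^d)$ that is nondecreasing in $|x|$ and equals $|x|^2/2$ for $|x|\le1$. With $h_+$ from Lemma 1, put
$$h_z=h_++\ell(\cdot-z).$$
We claim that, for every $z_*\in Z$, the point $x_0$ is regular for $h_{z_*}$, with value $G_0$.

The value is $G_0$, and the minimizers are exactly those minimizers of (1) that end at $z_*$. Each solves Hamilton's equations with terminal data $(z_*,\nabla h(z_*))$. So there is only one.

Its second variation in a direction $\xi$ is the original second variation, which is nonnegative, plus $|\xi(T)|^2$. If the sum vanishes, then $\xi(T)=0$ and $\xi$ is a null direction for the original problem. The corresponding solution of the linearized Hamiltonian system has terminal data
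$$\big(\xi(T),\nabla^2h(z_*)\xi(T)\big)=(0,0).$$
Hence $\xi=0$, and the claim follows.

**Step 2: estimators for the penalized problems.** Fix $z_*\in Z$. Lemma 1(d) gives an exact optimal subsolution $V_*$ for $h_{z_*}$. Apply Proposition 5 to the family $h_z$, with $m=1$.

Let $\zeta$ be a cutoff supported in $\mathcal N$ and equal to $1$ on the tube of radius $\rho$. Define
$$u_z=\zeta\hat u+(1-\zeta)u_{\nabla V_*},\qquad\Gamma_z=e^{-h_z(X_T)/\varepsilon}\frac{d\mathrm P}{d\mathrm P^{u_z}},\qquad\vartheta(z)=\Theta(0,x_0).$$
On $\{\tau>T\}$ we have $u_z=\hat u$. The Itô identity (14), with $m=1$ and terminal cost $h_z$, gives the pathwise estimate
$$\Gamma_z=\vartheta(z)\big(1+O(\varepsilon^N)\big)\qquad\text{on }\{\tau>T\}.$$

Since $U^0=V_*$ on $\mathcal N$, Proposition 5(iii) gives
$$\int_0^T|u_z-u_{\nabla V_*}|^2dt\le C(\varepsilon+|\omega|)^2 .$$
Also $h_z\ge h_{z_*}-C|\omega|$, and $\vartheta(z)\ge C^{-1}e^{-(G_0+C|\omega|)/\varepsilon}$ by Proposition 5(ii). For small $|\omega|$, Lemma 4 therefore shows that both
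$$\mathrm P^{u_z}(\tau\le T)\qquad\text{and}\qquad\vartheta(z)^{-2}\,\mathrm E^{u_z}[\Gamma_z^2;\tau\le T]$$
are exponentially small in $1/\varepsilon$. Consequently
$$\mathrm E^{u_z}\big(\Gamma_z/\vartheta(z)-1\big)^2\le C\varepsilon^{2N}\tag{18}$$
for small $\varepsilon,\gamma$, uniformly for $z$ in a fixed open ball about $z_*$.

If $x_0$ is regular for $h$ itself, the same argument applies to $h$, with no penalty and no parameter $z$. Then (18) gives $\vartheta\le2\theta$, and a variance of at most $C\varepsilon^{2N}\theta^2$. This proves the last assertion of the theorem.

**Step 3: the mixture.** Cover $Z$ by finitely many of the balls from Step 2, and let $\mathcal O$ be their union. For $z\in\mathcal O$, define $u_z$, $\Gamma_z$ and $\vartheta(z)$ using the first ball that contains $z$. Then (18) holds uniformly on $\mathcal O$.

Let $\mathbb B$ be the ball centred at $0$ with the same volume as $\mathcal O$. Put
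$$n_\varepsilon=\int_{\mathbb B}e^{-\ell(x)/\varepsilon}dx,\qquad I=\frac1{n_\varepsilon}\int_{\mathcal O}\vartheta(z)\,dz,\qquad\lambda_\varepsilon(x)=\frac1{n_\varepsilon}\int_{\mathcal O}e^{-\ell(x-z)/\varepsilon}dz .$$
Since $e^{-\ell/\varepsilon}$ is radially nonincreasing, $0\le\lambda_\varepsilon\le1$.

Draw $z\in\mathcal O$ with density proportional to $\vartheta$. Simulate one trajectory under $\mathrm P^{u_z}$ and set
$$\Gamma'=I\,\Gamma_z/\vartheta(z).$$
Write $\mathbb E$ for expectation under the sampling procedure. Fubini's theorem and (18) give
$$\mathbb E\,\Gamma'=\mathrm E\big[(\lambda_\varepsilon e^{-h_+/\varepsilon})(X_T)\big]\le\theta,\qquad\mathbb E(\Gamma'/I-1)^2\le C\varepsilon^{2N}.$$
Thus $I\le2\theta$ for small $\varepsilon$, and $\operatorname{Var}\Gamma'\le C\varepsilon^{2N}\theta^2$.

**Step 4: removing the bias.** Define
$$\varrho=1-\lambda_\varepsilon e^{-(h_+-h)/\varepsilon}\in[0,1].$$
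Then $\theta-\mathbb E\,\Gamma'=\mathrm E[(\varrho e^{-h/\varepsilon})(X_T)]$.

Choose $\alpha>0$ so that the $2\alpha$-neighbourhood of $Z$ lies in $\mathcal O\cap\{h_+=h\}$. If $\operatorname{dist}(x,Z)<\alpha$, then
$$\varrho(x)\le n_\varepsilon^{-1}\int_{\mathbb B\cap\{|x'|\ge\alpha\}}e^{-\ell(x')/\varepsilon}dx'\le Ce^{-\kappa/\varepsilon}.$$
Over paths ending at distance at least $\alpha$ from $Z$, the infimum of $S+h$ is strictly greater than $G_0$.

The large deviation principle holds along every sequence with $\varepsilon,\gamma\to0$. Varadhan's lemma therefore gives a fixed $\kappa_1>0$ such that, for small $\varepsilon,\gamma$,
$$\mathrm E\big[(\varrho e^{-h/\varepsilon})(X_T)\big]\le e^{-(G_0+\kappa_1)/\varepsilon},\qquad\theta\ge e^{-(G_0+\kappa_1/8)/\varepsilon}.$$

By Lemma 1(b), choose a subsolution with $V(0,x_0)\ge G_0-\kappa_1/4$. Let $\tilde u$ be its control from Lemma 3. Simulate an independent trajectory under $\mathrm P^{\tilde u}$ and put $\Gamma''=\varrho(X_T)\Gamma^{\tilde u}$.

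Then $\mathbb E\,\Gamma''=\theta-\mathbb E\,\Gamma'$. Lemma 3 gives $0\le\Gamma''\le e^{-(G_0-\kappa_1/2)/\varepsilon}$ for small $\varepsilon,\gamma$. Hence
$$\mathbb E(\Gamma'')^2\le e^{-(2G_0+\kappa_1/2)/\varepsilon}\le e^{-\kappa_1/(4\varepsilon)}\,\theta^2 .$$
The estimator $\widehat\Gamma_N=\Gamma'+\Gamma''$ is nonnegative and unbiased, and its variance is at most $C_N\varepsilon^{2N}\theta^2$. ∎
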